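\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\Diffb}{\mathrm{Diff}_{\mathrm b}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\fp}{fp}

\title[A Hadamard expansion on AdS spaces]{A Hadamard expansion for the Dirichlet-to-Neumann map on asymptotically anti-de Sitter spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the forward Dirichlet-to-Neumann map of an asymptotically anti-de Sitter spacetime in Riesz distributions, using only first order transport equations. This gives a short proof of the theorem of Enciso, Uhlmann and Wrochna comparing the map with a power of the boundary wave operator, with two corrections: time must be short, and the two orders of the remainder must be exchanged. We show that the uncorrected statement fails on anti-de Sitter space itself. We also give a direct proof that the map determines the Taylor series of the metric at the boundary, with an explicit set of excluded masses.
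\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Dirichlet-to-Neumann map}

On a compact Riemannian manifold, the Dirichlet-to-Neumann map is a pseudodifferential operator whose symbol encodes the jet of the metric at the boundary \cite{LU}. Joshi and S\'a Barreto \cite{JSB} proved the corresponding result for asymptotically hyperbolic metrics. Enciso, Uhlmann and Wrochna \cite{EUW} recently took up the Lorentzian problem, in the following setting. Let $X$ be a manifold with boundary $Y$, where $d=\dim Y\geq2$, and let $x$ be a boundary defining function.

\begin{hypothesis}\label{hyp}
The metric $\hat g=x^2g$ is smooth on $X$, of signature $(1,d)$, and globally hyperbolic with timelike boundary and a compact Cauchy surface. Near $Y$,
\[
\hat g=-dx^2+h(x),\qquad h(x)=h_0+x^2h_2+O(x^3),
\]
where $h(x)$ is a smooth family of Lorentzian metrics on $Y$.
\end{hypothesis}

We fix a smooth proper function $t:X\to\R$ with $dt$ timelike \cite{AFS}, and a number $\nu>0$ with $2\nu\notin\mathbb Z$. By Vasy \cite{V}, for $f\in C_c^\infty(Y)$ the equation $(\square_g+\nu^2-\frac{d^2}4)u=0$ has a unique solution that vanishes for $t\ll0$ and has the form
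\begin{equation}\label{sol}
u=x^{\frac d2-\nu}F_-+x^{\frac d2+\nu}F_+,\qquad F_\pm\in C^\infty(X),\quad F_-|_Y=f.
\end{equation}
The \emph{Dirichlet-to-Neumann map} is $\Lambda_g(\nu)f=F_+|_Y$. We identify operators on $Y$ with their kernels relative to the volume density of $h_0$.

\subsection{Main results}

Let $I^{p,l}=I^{p,l}(\Lambda_0,\Lambda_1)$ be the paired Lagrangian distributions on $Y\times Y$ associated with the conormal bundle $\Lambda_0$ of the diagonal and its null flow-out $\Lambda_1$. They have order $p+l$ on $\Lambda_0\setminus\Lambda_1$ and order $p$ on $\Lambda_1\setminus\Lambda_0$. Put $c_\nu=2^{-2\nu}\Gamma(-\nu)/\Gamma(\nu)$. The first main theorem of \cite{EUW} asserts that on all of $Y\times Y$,
\begin{equation}\label{claim}
\Lambda_g(\nu)\in I^{\nu-\frac12,\nu+\frac12},\qquad
\Lambda_g(\nu)-c_\nu\square_{h_0}^\nu\in I^{\nu-\frac32,\nu-\frac12},
\end{equation}
where $\square_{h_0}^\nu$ is the forward complex power. (This is their Theorem 4.1. Their Theorem 1.1 has the constant $2\nu c_\nu$, which corresponds to the Neumann trace $2\nu F_+|_Y$.)

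We do not prove \eqref{claim} as printed, because both assertions are false. We prove the following theorem under the same hypotheses, and then show that both changes are forced. Here $R_\alpha$ are the forward Riesz distributions of $h_0$, and $\sim$ means that the remainder is $C^m$ for any given $m$ once enough terms are taken.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}. Every $t_0\in\R$ lies in an open interval $I$ such that the following holds on $Y_I\times Y_I$, where $Y_I=Y\cap\{t\in I\}$.
\begin{enumerate}
\item There are smooth functions $V_k$, with $V_0(y,y)=c_\nu$ and $V_1(y,y)=0$, such that
\begin{equation}\label{exp}
\Lambda_g(\nu)\sim\sum_{k\geq0}V_kR_{k-2\nu}.
\end{equation}
\item $\Lambda_g(\nu)\in I^{\nu-\frac12,\nu+\frac12}$ and
$\Lambda_g(\nu)-c_\nu\square_{h_0}^\nu\in I^{\nu-\frac12,\nu-\frac32}$.
\end{enumerate}
\end{theorem}

The remainder has order $2\nu-2$ on $\Lambda_0$, as in \eqref{claim}. On $\Lambda_1$ there is in general no gain.

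\begin{proposition}\label{sharp}
\begin{enumerate}
\item If $h_2$ is not a multiple of $h_0$ at $y_0$, then in no neighborhood of $(y_0,y_0)$ does $\Lambda_g(\nu)-c_\nu\square_{h_0}^\nu$ belong to a class $I^{p,l}$ with $p<\nu-\frac12$. On anti-de Sitter space this happens at every point.
\item On anti-de Sitter space, the wave front set of the kernel of $\Lambda_g(\nu)$ on $Y\times Y$ is not contained in $\Lambda_0\cup\Lambda_1$.
\end{enumerate}
\end{proposition}

The boundary determination result of \cite[Thm.~1.2]{EUW}, stated there outside an unspecified countable set of masses, needs no correction.

\begin{theorem}\label{inverse}
Let $(X,g)$ and $(\tilde X,\tilde g)$ satisfy Hypothesis \ref{hyp} and have the same boundary. Suppose that $\nu>0$, $2\nu\notin\mathbb Z$, and
\begin{equation}\label{exc}
4\nu^2\neq d^2+(d-1)N(d-N)\quad\text{for all integers }2\leq N\leq d-1.
\end{equation}
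If $\Lambda_g(\nu)=\Lambda_{\tilde g}(\nu)$, then $h$ and $\tilde h$ have the same Taylor series at $x=0$.
\end{theorem}

The statements of \cite{EUW} on analytic and Einstein metrics are deduced there from this equality, by analytic continuation and by the theorem of Holzegel--Shao \cite{HS}. We have nothing to add to that step, and we do not discuss the poles of $\Lambda_g(\nu)$.

\subsection{Method and earlier work}

The argument of \cite{EUW} perturbs the product case, studied for static metrics in \cite{EGV}, with a calculus of Hankel multipliers valued in paired Lagrangian distributions. Near the light cone, however, frequency $\eta$ corresponds to the scale $x\sim|\eta|^{-1/2}$. There $x^2h_2(\eta,\eta)$ is as large as $\p_x^2$, so it is not a lower order term.

We instead use the squared geodesic distance $\gamma$ of $\hat g$ as a phase, following Hadamard and Riesz \cite{R,BGP}. As in Weinstein's work \cite{W}, the singular term of the equation acts like $2\nu+1$ extra dimensions. The one obstacle is that odd powers of $x$ in the metric make the Hadamard coefficients singular at $Y$. We remove it by superposing the phases $\gamma-\theta x^2$, $\theta>0$. Division by $x$ then becomes a half-integration in $\theta$, and the transport equations remain of first order. No composition of paired Lagrangian distributions is needed. The only deep input is Vasy's well-posedness theorem, which is already required to define $\Lambda_g(\nu)$.

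The microlocal description of Riesz distributions and of powers of $\square$ goes back to \cite{MU,AU,J}. The singularities in Proposition \ref{sharp}(2) are carried by light rays crossing the interior. They are known in physics as bulk-cone singularities \cite{HLR} and were anticipated in \cite[\S1]{V}; see \cite{SY} for smooth metrics. Our proof of Theorem \ref{inverse} is a WKB version of the computation of the symbol of a difference in \cite{JSB}.

\subsection{Structure of the paper}

Section \ref{s2} collects standard material. Section \ref{s3} introduces the superpositions and solves the transport equations. Theorem \ref{main} and Proposition \ref{sharp} are proved in Section \ref{s4}, and Theorem \ref{inverse} in Section \ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{The forward problem}

Let $L=x^{-\frac d2-\nu-2}(\square_g+\nu^2-\frac{d^2}4)x^{\frac d2+\nu}$. Put $\mu=\p_x\log|\det h|^{1/2}$, so that $\mu/x$ is smooth. Near $Y$,
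\begin{equation}\label{L}
\begin{aligned}
L&=\square_{\hat g}-\frac{2\nu+1}x\p_x-\Big(\frac d2+\nu\Big)\frac\mu x
=-\p_x^2-\frac{2\nu+1}x\p_x+P,\\
P&=\square_{h(x)}-\frac\mu x\Big(x\p_x+\frac d2+\nu\Big).
\end{aligned}
\end{equation}
The solution \eqref{sol} becomes $v_f=x^{-2\nu}F_-+F_+$, with $Lv_f=0$.

Let $\Diffb^m$ be the operators of order at most $m$ generated by vector fields tangent to $Y$. Let $\cA^s_m$ consist of the $v\in C^m(X^\circ)$ such that $x^{-s}Dv$ is locally bounded on $X$ for all $D\in\Diffb^m$, and put $\cA^s=\bigcap_m\cA^s_m$.

We use Vasy's theorem \cite[\S1]{V} in the following form. Suppose that $F$ is supported in $\{t\geq t_1\}$ and $\Diffb^{m+1}F\subset L^2_{\rm loc}(dg)$. Then $(\square_g+\nu^2-\frac{d^2}4)u=F$ has a unique solution supported in $\{t\geq t_1\}$ with $u,x\p u\in L^2_{\rm loc}(dg)$. Moreover $\Diffb^mu\subset L^2_{\rm loc}(dg)$, with continuous dependence on $F$.

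\begin{lemma}\label{forward}
There are an integer $m_0$ and a linear map $B$, continuous from $\{G\in\cA^{-1}_{m+m_0}:\operatorname{supp}G\subset\{t\geq t_1\}\}$ to $C^m(Y)$ for all $m,t_1$, with the following property. Suppose that on $\{t<T\}$ the function $v$ belongs to $\cA^s$ for some $s>-2\nu$, vanishes for $t\ll0$, and solves $Lv=G$. Then on this set $v$ is continuous up to $Y$, and $v|_Y=BG$.
\end{lemma}

\begin{proof}
If $v\in\cA^s$ with $s>-2\nu$ and $Lv=G\in\cA^{-1}$, then \eqref{L} gives
\[
x\p_xv=x^{-2\nu}\int_0^xr^{2\nu+1}(Pv-G)(r)\,dr\in\cA^{\min(s+2,1)}.
\]
After finitely many iterations we obtain $v\in\cA^0$ and $x\p_xv\in\cA^1$, so $v$ has a boundary value. Only a fixed number of derivatives is lost.

Given $G$, let $u$ be Vasy's solution with $F=x^{d/2+\nu+2}G$. By Sobolev embedding, $v_G=x^{-d/2-\nu}u$ lies in $\cA^{-\nu}$, again with a fixed loss of derivatives. Hence we can set $BG=v_G|_Y$. For $v$ as in the statement, $v-v_G$ is bounded together with its first b-derivatives, so $x^{d/2+\nu}(v-v_G)$ lies in Vasy's uniqueness class on $\{t<T\}$. Multiply it by a function of $t$ that equals $1$ for $t\leq T'<T$ and is supported in $t<T$. Uniqueness gives $v=v_G$ for $t<T'$.
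\end{proof}

\subsection{Riesz distributions}

Let $\chi^b(s)=s_+^b/\Gamma(b+1)$, so that
\[
(\chi^b)'=\chi^{b-1},\qquad s\chi^{b-1}=b\chi^b,\qquad \chi^b*\chi^{b'}=\chi^{b+b'+1}.
\]
Write $|w|^2=w_0^2-|w'|^2$ on $\R^d$. \emph{Whenever $\chi^b$ is composed with a function defining a cone or a hyperboloid, we keep only the future component.} The Riesz distributions \cite{R}, \cite[\S1.2]{BGP} form an entire family with $R_0=\delta$ and
\begin{equation}\label{riesz}
\chi^b(|w|^2)=C(\alpha)R_\alpha,\qquad \alpha=2b+d,\quad C(\alpha)=2^{\alpha-1}\pi^{\frac d2-1}\Gamma(\tfrac\alpha2).
\end{equation}
The Fourier transform of $e^{-w_0}R_\alpha$ is $m_\alpha(\eta)=(|\eta'|^2-(\eta_0-i)^2)^{-\alpha/2}$. On $Y\times Y$ we define $R_\alpha$ by setting $w=\exp_{y'}^{-1}y$.

The class $I^{p,l}$ is obtained by Fourier integral operators of order zero from the model integrals
\begin{equation}\label{model}
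\int e^{i(w\cdot\eta+s(\sigma-\eta_0))}c\,d\sigma\,ds\,d\eta,
\end{equation}
where $c$ is a symbol of order $p+\frac12$ in $\eta$ and $l-\frac12$ in $\sigma$. We recall from \cite{GU,HUV} that $I^{p,l}$ contains $I^{p+l}(\Lambda_0)$, and that $I^{p,l}\subset I^{p',l'}$ if $p\leq p'$ and $p+l\leq p'+l'$. For fixed $l$, the elements become arbitrarily regular as $p\to-\infty$, and series with $p\to-\infty$ can be summed asymptotically.

\begin{lemma}\label{paired}
If $V$ is smooth and vanishes to order $j\geq0$ on the diagonal, then $VR_\alpha\in I^{-\frac{\alpha+1}2,-\frac{\alpha-1}2-j}$.
\end{lemma}

\begin{proof}
By Taylor's formula it suffices to treat the inverse Fourier transform of a derivative of order $j$ of $m_\alpha$. Away from $\eta_0=\pm|\eta'|$ this derivative is a symbol of order $-\alpha-j$. Near these cones put $\sigma=\eta_0\mp|\eta'|$. Then $m_\alpha$ is a constant times
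\[
(\sigma\pm2|\eta'|-i)^{-\alpha/2}(\sigma-i)^{-\alpha/2},\qquad|\sigma|\leq|\eta'|,
\]
and each derivative gains a factor $\langle\sigma\rangle^{-1}$. The Fourier integral operator $e^{\mp iw_0|D'|}$ turns $\sigma$ into the variable dual to $w_0$. The result is of the form \eqref{model}, with orders $-\frac\alpha2$ and $-\frac\alpha2-j$.
\end{proof}

\subsection{The distance function}\label{geom}

Extend $h(x)$ smoothly to $x<0$ and work in a small convex neighborhood $\Omega$ of $y_0\in Y$. For $z=(x,y)\in\Omega$ and $y'\in Y\cap\Omega$, let $\gamma(z,y')$ be the signed squared $\hat g$-distance. Derivatives act on $z$. We have $|\nabla\gamma|^2=4\gamma$, and $E=\frac12\nabla\gamma$ is the Euler field in normal coordinates centered at $y'$. In these coordinates put
\begin{equation}\label{Einv}
E^{-1}F=\int_0^1F(\sigma z)\frac{d\sigma}\sigma,\qquad
(E-1)^{-1}F=\int_0^1F(\sigma z)\frac{d\sigma}{\sigma^2}.
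\end{equation}
These are smooth if $F$ vanishes at $y'$ to first, respectively second, order.

Since $\p_xh(0)=0$, the boundary is totally geodesic. Hence $\gamma|_Y$ is the squared distance of $h_0$, and $\p_x\gamma=0$ on $Y$. We can therefore define smooth functions $\kappa,q$ by
\begin{equation}\label{kq}
\p_x\gamma=-2\kappa x,\qquad
\square_{\hat g}\gamma+2(2\nu+1)\kappa=4\big(\tfrac d2+\nu+1+q\big).
\end{equation}
In the coordinates $z=(x,w)$, $w=\exp_{y'}^{-1}y$, the metric is flat up to $O(|z|^2)$. So $\gamma$ is the energy of the straight segment up to $O(|z|^6)$, and the Gauss lemma for $h_0$ gives $\gamma=|w|^2-x^2+\frac13x^2h_2(w,w)+O(|z|^5)$. Thus
\begin{equation}\label{kappa}
\kappa=1-\tfrac13h_2(w,w)+O(|z|^3),\qquad q=O(|z|^2).
\end{equation}

Finally, the curves $y=\mathrm{const}$ are geodesics normal to $Y$. Hence $y'\mapsto\gamma(z,y')$ has a nondegenerate critical point at $y'=y$, with value $-x^2$. The Morse lemma with parameters gives coordinates $\tilde w$ for $y'$, smooth in $z$, such that
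\begin{equation}\label{morse}
\gamma=|\tilde w|^2-x^2,\qquad d\mathrm{vol}_{h_0}(y')=J\,d\tilde w,\qquad J=1\text{ at }x=0,\ \tilde w=0.
\end{equation}

\section{Superpositions of Riesz kernels}\label{s3}

\subsection{The transport equations}

Put $\vartheta=\theta\p_\theta$. Let $S_0$, respectively $S_1$, consist of the smooth functions $a(\theta,z,y')$, $\theta>0$, all of whose derivatives $\vartheta^j\p_{z,y'}^{\mathbf n}a$ are $O(\min(\theta,\theta^{-1})^{1/4})$, respectively $O(\theta^{1/2})$. For $x>0$ define
\[
[a]_b=\int_0^\infty\chi^b(\gamma-\theta x^2)\,a\,\frac{d\theta}\theta.
\]
By \eqref{morse}, this is a smooth function of $z$ with values in distributions in $y'$, and it is entire in $b$. The integrand vanishes for large $\theta$, so the growth of $a$ at infinity is irrelevant to the definition. Identities may be checked for large $b$ and then continued analytically.

Integration by parts in $\theta$ gives
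\begin{equation}\label{ibp}
x^2[\theta a]_{b-1}=[\vartheta a]_b.
\end{equation}
The identity $\chi^b=\chi^{-1/2}*\chi^{b-1/2}$ gives
\begin{gather}
x^{-1}\chi^b(\gamma)=[\pi^{-1/2}\theta^{1/2}]_{b-\frac12},\qquad
x^{-1}[a]_b=[Aa]_{b-\frac12},\label{abel}\\
Aa(\theta)=\pi^{-1/2}\theta^{1/2}\int_0^1(1-s)^{-1/2}a(s\theta)\frac{ds}s.\notag
\end{gather}
Splitting the last integral at $s=\frac12$ shows that $A:S_0\to S_1$.

\begin{lemma}\label{comp}
Let $b_k=\frac k2-\frac d2-\nu$. For $a_0$ independent of $\theta$ and $a\in S_0$,
\begin{align*}
L\big(a_0\chi^{b_0}(\gamma)\big)&=4\big((E+q)a_0\big)\chi^{b_0-1}(\gamma)+(La_0)\chi^{b_0}(\gamma),\\
L[a]_{b_k}&=4[T_ka]_{b_k-1}+x^{-1}[Qa]_{b_k},
\end{align*}
where
\[
T_k=E+q+\tfrac k2+\nu\theta-(\theta+2\kappa-1)\vartheta,\qquad
Q=xL+\vartheta(4\p_x+2\mu).
\]
Moreover $Q:S_0\to S_0$.
\end{lemma}

\begin{proof}
Let $\varphi=\gamma-\theta x^2$, and let $L^0$ be $L$ without its term of order zero. The chain rule gives
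\[
L(a\chi^b(\varphi))=a|\nabla\varphi|^2\chi^{b-2}(\varphi)+\big(2\langle\nabla\varphi,\nabla a\rangle+aL^0\varphi\big)\chi^{b-1}(\varphi)+(La)\chi^b(\varphi).
\]
From \eqref{kq} and $\nabla x=-\p_x$ we find
\begin{align*}
|\nabla\varphi|^2&=4\varphi-4\theta x^2(\theta+2\kappa-1),\\
2\langle\nabla\varphi,\nabla a\rangle&=4Ea+4\theta x\p_xa,\\
L^0\varphi&=4\big(\tfrac d2+\nu+1+q\big)+4(\nu+1)\theta+2\theta x\mu.
\end{align*}
Use $\varphi\chi^{b-2}(\varphi)=(b-1)\chi^{b-1}(\varphi)$. Setting $\theta=0$ gives the first formula. For the second, integrate in $\theta$ and apply \eqref{ibp} twice. The second term of $|\nabla\varphi|^2$ contributes $-4[\vartheta((\theta+2\kappa-1)a)]_{b-1}$. The terms $\theta x(4\p_x+2\mu)a$ contribute $x^{-1}[\vartheta(4\p_x+2\mu)a]_b$. The last claim holds because $xL$ has smooth coefficients.
\end{proof}

\begin{lemma}\label{transport}
Shrink $\Omega$, independently of $k$. For $k\geq1$ and $c\in S_1$ there is $a\in S_0$ with $T_ka=c$. If $c$ vanishes at $z=y'$, so does $a$.
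\end{lemma}

\begin{proof}
\step{1} We reduce to the case $\kappa=1$, $q=0$. By \eqref{Einv} and \eqref{kappa}, the functions
\[
\ell=E^{-1}(2\kappa-2),\qquad\beta=e^\ell\big(1+(E-1)^{-1}(1-e^{-\ell})\big)
\]
are smooth. They satisfy $\beta=1$ at $y'$ and $E\beta=(2\kappa-1)\beta-1$. Taking $\beta\theta$ as the new variable $\theta$, we get
\[
\beta T_k=\beta E+\beta(q+\tfrac k2)+\nu\theta-(1+\theta)\vartheta.
\]
Multiply the normal coordinates by $\exp E^{-1}(\beta^{-1}-1)$. In the new coordinates $\beta E$ is the Euler field. Conjugation by $\exp\big(-E^{-1}(q+\frac k2(1-\beta^{-1}))\big)$ then replaces $\beta(q+\frac k2)$ by $\frac k2$. All these changes preserve $S_0$ and $S_1$.

\step{2} It remains to solve
\begin{equation}\label{ode}
\big(z\cdot\p_z+\tfrac k2+\nu\theta-(1+\theta)\vartheta\big)a=c.
\end{equation}
In the variable $\tau=\theta/(1+\theta)\in(0,1)$ we have $(1+\theta)\vartheta=\tau\p_\tau$. A solution is
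\[
a(\tau,z)=\int_\tau^1\Big(\frac{1-s}{1-\tau}\Big)^\nu\Big(\frac\tau s\Big)^{k/2}c\Big(s,\frac\tau sz\Big)\frac{ds}s.
\]
The derivatives of $c$ in $(z,y')$ are $O(s^{1/2}(1-s)^{-1/2})$. Since $\nu>0$ and $k\geq1$, those of $a$ are bounded by a constant times
\[
\tau^{1/2}\int_\tau^1(1-s)^{-1/2}\frac{ds}s.
\]
This is $O(\theta^{1/2}|\log\theta|)$ as $\theta\to0$ and $O(\theta^{-1/2})$ as $\theta\to\infty$. The $\vartheta$-derivatives are estimated inductively by dividing \eqref{ode} by $1+\theta$. The last assertion is clear from the formula.
\end{proof}

\subsection{Boundary asymptotics}

For $a\in S_0$ put $\bar a=\int_0^\infty a|_{x=0}\,d\theta/\theta$.

\begin{lemma}\label{asymp}
Let $\alpha=2b+d\in\R\setminus\mathbb Z$, $a\in S_0$ and $f\in C_c^\infty(Y\cap\Omega)$. For some $\delta>0$,
\[
[a]_bf-C(\alpha)(\bar aR_\alpha)f\in x^\alpha C^\infty+\cA^\delta.
\]
The same holds for $a_0\chi^b(\gamma)$, with $\bar a_0=a_0|_{x=0}$. In that case, if $\alpha<0$, the coefficient of $x^\alpha$ at $Y$ is $\frac12\pi^{d/2-1}\Gamma(-\frac\alpha2)\,a_0(y,y)f(y)$.
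\end{lemma}

\begin{proof}
For $\phi\in C_c^\infty(\R^d)$ consider
\[
M(s)=\Gamma(s)\langle\chi^{b+s}(|w|^2),\phi\rangle=\Gamma(s)C(\alpha+2s)\langle R_{\alpha+2s},\phi\rangle.
\]
Its poles are simple and lie in $-\mathbb N_0$ and $-\frac\alpha2-\mathbb N_0$. It decays rapidly in vertical strips, with bounds given by seminorms of $\phi$. Indeed, for $\operatorname{Re}(b+s)>0$ the quotient $\Gamma(s)/\Gamma(b+s+1)$ grows polynomially, while each integration by parts with $w\cdot\p_w$ gains $|s|^{-1}$. The bound extends to the left by $\square\chi^{b+s+1}(|w|^2)=(4b+4s+2d)\chi^{b+s}(|w|^2)$.

For $r>0$ and $s_0$ to the right of the poles,
\[
\langle\chi^b(|w|^2-r),\phi\rangle=\frac1{2\pi i}\int_{\operatorname{Re}s=s_0}r^{-s}M(s)\,ds.
\]
For $b>0$ this is Mellin inversion for the beta integral, and the general case follows by differentiating in $r$. By \eqref{morse} we may apply it with $r=(1+\theta)x^2$ and $\phi=aJf$, and then integrate in $d\theta/\theta$.

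Shift the contour to $\operatorname{Re}s=-\delta$, where $0<\delta<\frac14$ and $[-\delta,0)$ contains no pole. The remaining integral lies in $\cA^{2\delta}$, because $(1+\theta)^\delta\min(\theta,\theta^{-1})^{1/4}$ is integrable. The poles with $s>0$ contribute to $x^\alpha C^\infty$. The residue at $s=0$ is smooth in $z$, and by \eqref{riesz} it equals $C(\alpha)(\bar aR_\alpha)f$ at $x=0$. For $a_0\chi^b(\gamma)$ take $\theta=0$; the residue at $s=-\frac\alpha2$ is computed from $R_0=\delta$.
\end{proof}

\section{Expansion of the Dirichlet-to-Neumann map}\label{s4}

\subsection{The parametrix}

\begin{proof}[Proof of Theorem \ref{main}(1)]
\step{1} Let $a_0=\exp(-E^{-1}q)=1+O(|z|^2)$, so that $(E+q)a_0=0$. By Lemma \ref{transport}, choose $a_k\in S_0$ with
\[
4T_1a_1=-\pi^{-1/2}\theta^{1/2}xLa_0,\qquad4T_ka_k=-AQa_{k-1}\quad(k\geq2).
\]
Since $xLa_0$ vanishes at $z=y'$, so does $a_1$. With $C_0=2\pi^{1-d/2}/\Gamma(\nu)$, put
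\[
\mathcal P_N=C_0\Big(a_0\chi^{b_0}(\gamma)+\sum_{k=1}^N[a_k]_{b_k}\Big).
\]
By Lemma \ref{comp} and \eqref{abel}, the sum $L\mathcal P_N$ telescopes:
\[
L\mathcal P_N=e_N:=C_0\,x^{-1}[Qa_N]_{b_N}.
\]
On the support of the integrand we have $\theta x^2\leq\gamma$. Hence all derivatives of $\gamma-\theta x^2$ with respect to $x\p_x,\p_y,\p_{y'}$ are bounded there. Since $b_N\to\infty$, the map $y'\mapsto e_N(\cdot,y')$ is $C^m$ with values in $\cA^{-1}_{m+m_0}$ once $N$ is large.

\step{2} Choose a neighborhood $U\subset Y$ of $y_0$ and $T>t(y_0)$ so that the future cones of the points of $U$, up to a time slightly later than $T$, stay in a compact subset of $\Omega$. On $\{t<T\}$ we can then extend $\mathcal P_N$ and $e_N$ by zero. We cut off $e_N$ just after time $T$.

Let $f\in C_c^\infty(U)$. Lemma \ref{asymp} with $\alpha=k-2\nu$ gives
\[
\mathcal P_Nf-x^{-2\nu}f-\sum_{k\leq N}(V_kR_{k-2\nu})f\in x^{1-2\nu}C^\infty+\cA^\delta,\qquad
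V_k=2^{k-2\nu}\frac{\Gamma(\frac k2-\nu)}{\Gamma(\nu)}\,\bar a_k.
\]
Thus $v_f-\mathcal P_Nf\in\cA^s$ for some $s>-2\nu$, and $L(v_f-\mathcal P_Nf)=-e_Nf$. By Lemma \ref{forward}, this difference is continuous up to $Y$, with boundary value $-Be_Nf$. None of the powers $x^{j-2\nu}$ is constant, so on $Y\cap\{t<T\}$ we obtain
\[
\Lambda_g(\nu)f-\sum_{k\leq N}(V_kR_{k-2\nu})f=-\int B\big(e_N(\cdot,y')\big)f(y')\,d\mathrm{vol}_{h_0}(y').
\]
By Step 1, the kernel on the right is $C^m$. Also $V_0(y,y)=c_\nu$ and $V_1(y,y)=0$. To finish, cover the compact set $Y\cap\{t=t_0\}$ by finitely many sets $U$ and use a partition of unity in $y'$.
\end{proof}

\subsection{Comparison with the complex power}

Let $G(r,y,y')$ be the forward fundamental solution of $\square_{h_0}-\p_r^2$ on $Y\times\R$, with pole at $(y',0)$. The forward power is defined by Joshi's descent formula \cite{J},
\[
\square_{h_0}^\nu=2\int_0^\infty\chi^{-2\nu-2}(r)\,G(r)\,dr,
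\]
continued analytically from $\operatorname{Re}\nu\ll0$. A Fourier transform in $r$ turns this into the definition used in \cite{EUW},
\[
\square_{h_0}^\nu=\frac2{\Gamma(1+\nu)\Gamma(-\nu)}\fp\!\int_0^\infty\xi^{2\nu+1}(\square_{h_0}+\xi^2)^{-1}d\xi.
\]

\begin{proof}[Proof of Theorem \ref{main}(2)]
Hadamard's expansion \cite[\S2.5]{BGP} reads $G\sim\sum_kU_kR^{(d+1)}_{2k+2}$, with the Riesz distributions of $Y\times\R$. The transport equations do not involve $r$, so the $U_k(y,y')$ are the Hadamard coefficients of $\square_{h_0}$. In particular,
\begin{equation}\label{U0}
EU_0+\big(\tfrac14\square_{h_0}\gamma-\tfrac d2\big)U_0=0,\qquad U_0(y,y)=1.
\end{equation}
Let $\zeta$ denote the Fourier--Laplace symbol of the flat wave operator in $w$. The transform of $R^{(d+1)}_{2k+2}$ in $w$ is $\frac1{k!}(-\p_\zeta)^k\big(e^{-r\sqrt\zeta}/2\sqrt\zeta\big)$. Its integral against $2\chi^{-2\nu-2}(r)$ is $\frac1{k!}(-\p_\zeta)^k\zeta^\nu$. Hence
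\begin{equation}\label{power}
\square_{h_0}^\nu\sim\sum_{k\geq0}(-1)^k\binom\nu kU_kR_{2k-2\nu}.
\end{equation}

On $Y$ we have $\square_{\hat g}\gamma=\square_{h_0}\gamma+2\kappa$, so $q=\frac14\square_{h_0}\gamma-\frac d2+(\nu+1)(\kappa-1)$. By \eqref{U0} and \eqref{kappa},
\begin{equation}\label{V0}
V_0=c_\nu U_0\,e^{-(\nu+1)E^{-1}(\kappa-1)}
=c_\nu U_0\Big(1+\frac{\nu+1}6h_2(w,w)+O(w^3)\Big).
\end{equation}
Subtracting \eqref{power} from \eqref{exp}, we get
\begin{equation}\label{diff}
\Lambda_g(\nu)-c_\nu\square_{h_0}^\nu\sim\sum_{k\geq0}W_kR_{k-2\nu},\qquad W_0=V_0-c_\nu U_0,\quad W_1=V_1.
\end{equation}
Here $W_0$ vanishes to second order on the diagonal and $W_1$ to first order.

By Lemma \ref{paired}, the $k$-th terms of \eqref{exp} and \eqref{diff} lie in $I^{\nu-\frac{k+1}2,\nu-\frac{k-1}2}$. The first two terms of \eqref{diff} lie in $I^{\nu-\frac12,\nu-\frac32}$ and $I^{\nu-1,\nu-1}$. So every term of \eqref{exp} lies in $I^{\nu-\frac12,\nu+\frac12}$, and every term of \eqref{diff} lies in $I^{\nu-\frac12,\nu-\frac32}$. In each case, an asymptotic sum of the series belongs to the same class and differs from the kernel by a smooth function.
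\end{proof}

\subsection{Necessity of the corrections}

Anti-de Sitter space is the product of $\R_t$ with the hemisphere $\{\rho\leq\frac\pi2\}$, with
\[
g=\cos^{-2}\!\rho\,\big(dt^2-d\rho^2-\sin^2\!\rho\,d\omega^2\big).
\]
For $x=2\tan(\frac\pi4-\frac\rho2)$ it satisfies Hypothesis \ref{hyp}, with $h(x)=(1+\frac{x^2}4)^2dt^2-(1-\frac{x^2}4)^2d\omega^2$.

\begin{proof}[Proof of Proposition \ref{sharp}]
(1) There is a future null vector $w$ at $y_0$ with $h_2(w,w)\neq0$. By \eqref{V0}, $W_0$ is nonzero at points of the light cone arbitrarily close to $(y_0,y_0)$. At such a point $R_{-2\nu}$ is a nonzero multiple of $\chi^{-d/2-\nu}(\gamma)$, which has order exactly $\nu-\frac12$ on $\Lambda_1$. The other terms of \eqref{diff} have order at most $\nu-1$ there. On anti-de Sitter space $h_2=\frac12(dt^2+d\omega^2)$, whereas $h_0=dt^2-d\omega^2$.

(2) On functions of $t$ alone, $\Lambda_g(\nu)$ is convolution with a distribution $K(t)$ supported in $t\geq0$. Conservation of energy allows us to take the Fourier transform on $\operatorname{Im}\tau=-1$. The radial solution that is regular at $\rho=0$ is
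\[
e^{i\tau t}(\cos\rho)^{\frac d2+\nu}\,{}_2F_1\big(a_+,a_-;\tfrac d2;\sin^2\rho\big),\qquad a_\pm=\tfrac12\big(\tfrac d2+\nu\pm\tau\big).
\]
Gauss's connection formula, followed by the reflection and Stirling formulas, gives
\begin{align*}
\hat K(\tau)&=\frac{\Gamma(-\nu)}{\Gamma(\nu)}\,\frac{\Gamma(a_+)\Gamma(a_-)}{\Gamma(a_+-\nu)\Gamma(a_--\nu)}\\
&=c_\nu\tau^{2\nu}\big(1+O(\tau^{-1})\big)\Big(e^{i\pi\nu}+2i\sin(\pi\nu)\sum_{n\geq1}e^{i\pi n(\frac d2+\nu-\tau)}\Big)
\end{align*}
as $\operatorname{Re}\tau\to+\infty$. Let $\phi\in C_c^\infty((0,2\pi))$ with $\phi(\pi)\neq0$. Only the term $n=1$ contributes to the leading order of $\widehat{\phi K}$, which is therefore of size $|\tau|^{2\nu}$. So $K$ is singular at $t=\pi$.

If the wave front set of the kernel were contained in $\Lambda_0\cup\Lambda_1$, then $\Lambda_g(\nu)\delta(t)=K(t)$ would be smooth for $t\neq0$, because $dt$ is not null.
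\end{proof}

\section{Boundary determination}\label{s5}

\begin{proof}[Proof of Theorem \ref{inverse}]
\step{1} We first show that $h_0=\tilde h_0$. By \eqref{exp}, in local coordinates, $\epsilon^{d+2\nu}\Lambda_g(\nu)(y'+\epsilon w,y')$ tends to $c\,h_0(w,w)^{-d/2-\nu}$ as $\epsilon\to0^+$ if $w$ is future timelike. It tends to $0$ if $w$ is outside the closed future cone. Here $c\neq0$ depends only on $d$ and $\nu$. So the two cones agree, and $\tilde h_0=\varrho h_0$ for a function $\varrho>0$. Taking the volume densities into account gives $\varrho^{-\nu}=1$.

\step{2} We compute $\Lambda_g(\nu)$ on oscillating functions. Fix a unit spacelike vector $\xi$ at $y_0$. Choose a real function $\psi$ near $y_0$ with $\nabla\psi(y_0)=\xi$ and $h_0(\nabla\psi,\nabla\psi)=-1$, and a cutoff $\phi$ on $Y$ equal to $1$ near $y_0$. Put $s=\lambda x$. Taylor expansion of \eqref{L} gives
\[
e^{-i\lambda\psi}Le^{i\lambda\psi}\sim\sum_{l\geq0}\lambda^{2-l}M_l,\qquad M_0=-\p_s^2-\frac{2\nu+1}s\p_s+1.
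\]
For $l\geq1$, $M_l$ is a sum of terms $s^iD$, where $i\geq\max(l-2,0)$ and $D$ is a differential operator in $s\p_s$ and $y$.

Let $\cK_j=s^{j-2\nu}\mathcal S+\mathcal S$, where $\mathcal S$ denotes Schwartz functions on $[0,\infty)$ depending smoothly on $y$. Write $\ct a$ for the coefficient of $s^0$ in $a\in\cK_j$. The decaying solution of $M_0k_\nu=0$ is
\[
k_\nu=\frac{2^{1-\nu}}{\Gamma(\nu)}s^{-\nu}K_\nu(s)\in s^{-2\nu}+\cK_1\quad\text{near }s=0.
\]
For $j\geq1$ and $G\in\cK_{j-2}$, the equation $M_0a=G$ has a unique solution in $\cK_j$. To see this, solve it first in formal series at $s=0$, which is possible as $2\nu\notin\mathbb Z$. Then remove the flat error by variation of constants with $s^{-\nu}K_\nu$ and $s^{-\nu}I_\nu$.

We can thus define $a_0=\phi k_\nu$ and $a_j\in\cK_j$ by $M_0a_j=-\sum_{l=1}^jM_la_{j-l}$. Cut off
\[
\lambda^{2\nu}e^{i\lambda\psi}\sum_{j\leq n}\lambda^{-j}a_j(\lambda x,y)
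\]
to a collar of $Y$. The coefficient of $x^{-2\nu}$ in this function is $e^{i\lambda\psi}\phi$. If $n\geq2\nu+1$, its image under $L$ is $O(\lambda^{2\nu+1+m-n})$ in $\cA^0_m$. Lemma \ref{forward} now gives
\begin{equation}\label{wkb}
e^{-i\lambda\psi}\Lambda_g(\nu)(e^{i\lambda\psi}\phi)\sim\sum_{j\geq0}\lambda^{2\nu-j}\ct a_j.
\end{equation}

\step{3} Suppose that $\tilde h-h=x^NH+O(x^{N+1})$ with $N\geq2$. Then $\tilde M_l=M_l$ for $l<N$, and by \eqref{L}, at $y_0$,
\[
\dot M:=\tilde M_N-M_N=s^NH(\xi,\xi)-\tfrac N2(\tr H)\,s^{N-2}\big(s\p_s+\tfrac d2+\nu\big).
\]
Hence $\dot a=\tilde a_N-a_N$ solves $M_0\dot a=-\dot Mk_\nu$ at $y_0$. By \eqref{wkb}, $\ct\dot a=0$. Green's formula and one more integration by parts give
\begin{align*}
0=2\nu\ct\dot a&=\fp_{s\to0}\,s^{2\nu+1}(k_\nu\dot a'-k_\nu'\dot a)
=-\fp\!\int_0^\infty k_\nu\,(\dot Mk_\nu)\,s^{2\nu+1}ds\\
&=-H(\xi,\xi)\,I_{N+2}+\tfrac14N(d-N)(\tr H)\,I_N,
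\end{align*}
where $I_N=\fp\int_0^\infty s^{N-1+2\nu}k_\nu^2\,ds$. By \cite[6.576.4]{GR}, continued analytically in $N$, the number $I_N$ is a nonzero constant depending on $\nu$ times
\[
2^N\,\Gamma(\tfrac N2)^2\,\Gamma(\tfrac N2+\nu)\,\Gamma(\tfrac N2-\nu)/\Gamma(N).
\]
So $I_N\neq0$ and $I_{N+2}/I_N=N(N^2-4\nu^2)/(4(N+1))$. Since $\xi$ is an arbitrary vector with $h_0(\xi,\xi)=-1$, we conclude that
\begin{equation}\label{H}
(4\nu^2-N^2)H=(N+1)(d-N)(\tr H)\,h_0.
\end{equation}
Taking the trace gives
\[
\big(4\nu^2-d^2-(d-1)N(d-N)\big)\tr H=0.
\]
For $N<d$ the first factor is nonzero by \eqref{exc}. For $N\geq d$ it is nonzero because $d^2+(d-1)N(d-N)$ equals $d^2$, equals $1$, or is negative, while $2\nu\notin\mathbb Z$. Thus $\tr H=0$, and \eqref{H} gives $H=0$. The theorem follows by induction on $N$.
\end{proof}

\end{document}
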